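\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\calD}{\mathcal D}
\newcommand{\calM}{\mathcal M}

\title{Simulated Annealing for the Euclidean Traveling Salesman:\\
Near-Optimal Tours in $O(n^2)$ Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze simulated annealing with uniformly random 2-opt proposals
for the Euclidean traveling salesman problem. For any $n$ cities in
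$[0,1]^d$ and any initial tour, the tour reached after
$\exp(O_d(\eps^{-3d-4}))\,n^2$ steps exceeds the optimal length by at
most $\eps n^{1-1/d}$, except with probability $e^{-n/\log n}$.
Annealing is therefore an efficient polynomial-time approximation
scheme on random, smoothed, and well-spaced instances. The error bound
holds for every nonincreasing cooling schedule that satisfies a
finite-time form of Hajek's condition, with a depth independent of $n$.
This includes constant temperature and geometric cooling. For uniformly
random cities, one explicit schedule attains the
Beardwood--Halton--Hammersley constant after any $\omega(n^2)$ steps,
and no acceptance rule attains it in $O(n^2)$ steps. The proof shows that
every distribution on tours whose free energy is far above the minimum
loses free energy quickly. It uses no bound on the mixing time.
\end{abstract}

\section{Introduction}\label{sec:intro}

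The traveling salesman problem asks for a shortest closed tour through
given cities. Kirkpatrick, Gelatt, and Vecchi~\cite{KGV} and
\v{C}ern\'y~\cite{Cerny} both used it, with cities in the plane, to
demonstrate simulated annealing. It has been the standard example of
the method ever since.

The algorithm keeps one tour and repeatedly proposes to reverse a random
stretch of it. A shorter tour is always accepted. A longer tour is
accepted with a probability that depends on the increase and on a
temperature. In experiments on random cities, annealing comes within a
few percent of the optimum~\cite{BL,JM}. The general convergence theory,
however, gives bounds that are worse than enumerating all tours;
see~\cite[Section~1]{MvR}.

We prove that on random cities this algorithm comes within any fixed
percentage of the optimum in $O(n^2)$ steps. This follows from an
additive guarantee that holds for every set of cities in a cube.

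\subsection{Problem setting}\label{sec:problem}

Fix a dimension $d\ge2$. An instance consists of $n\ge4$ labeled cities
in $[0,1]^d$, whose positions may coincide. A \emph{tour} is an
undirected Hamiltonian cycle on the cities. We write $L(x)$ for the
Euclidean length of a tour $x$, and $\OPT$ for the minimum length.
Logarithms are natural.

The natural unit for $\OPT$ is $n^{1-1/d}$. Every instance has
$\OPT=O_d(n^{1-1/d})$~\cite{Few}. Beardwood, Halton, and
Hammersley~\cite{BHH} proved that the first $n$ terms of a sequence of
independent points with a common density $f$ on $[0,1]^d$ satisfy
\begin{equation}\label{eq:bhh}
\frac{\OPT}{n^{1-1/d}}\longrightarrow c_{\mathrm{BHH}}\int f^{1-1/d}
\qquad\text{almost surely},
\end{equation}
where $c_{\mathrm{BHH}}>0$ depends only on $d$.

Orient a tour, and let $(a,a')$ and $(b,b')$ be two of its directed edges
with no common city. The corresponding \emph{2-opt move} replaces them
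by $ab$ and $a'b'$. In other words, it reverses the stretch from $a'$
to $b$. Each tour has $N=n(n-3)/2$ such moves, they lead to distinct
tours, and each can be undone by another move.

\subsection{Algorithm and main result}

A \emph{cooling schedule} is a deterministic sequence
$T_0\ge T_1\ge\cdots$ of positive temperatures. Start from any tour $X_0$.
For $t=0,\ldots,M-1$, perform one step:
\begin{enumerate}
\item Choose one of the $N$ moves of $X_t$ uniformly at random, and
let $Y$ be the proposed tour.
\item Set $X_{t+1}=Y$ with probability
$\min\{1,\exp(-n^{1/d}(L(Y)-L(X_t))/T_t)\}$.
Otherwise set $X_{t+1}=X_t$.
\end{enumerate}
The output is the last tour $X_M$. The factor $n^{1/d}$ only fixes the
unit of temperature to be the typical spacing $n^{-1/d}$ of the cities.

\begin{theorem}\label{thm:main}
For each $d\ge2$ there are constants $c_d,C_d>0$ such that the following
holds. For $\eps\in(0,1)$, let
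\[
T_*=c_d\,\eps^2,\qquad \Delta=C_d\,\eps^{-3d-2}.
\]
Suppose that the cooling schedule and the number $M$ of steps satisfy
\begin{equation}\label{eq:criterion}
\sum_{t<M:\;T_t\le T_*}e^{-\Delta/T_t}\ge n^2 .
\end{equation}
Then, for any $n$ cities in $[0,1]^d$ and any initial tour,
\[
\E L(X_M)\le\OPT+\eps n^{1-1/d}
\quad\text{and}\quad
\Prb\bigl\{L(X_M)>\OPT+\eps n^{1-1/d}\bigr\}\le e^{-n/\log n}.
\]
\end{theorem}

For example, at the constant temperature $T_*$,
condition~\eqref{eq:criterion} reads
\begin{equation}\label{eq:headline}
M\ge e^{\Delta/T_*}n^2=\exp\bigl(O_d(\eps^{-3d-4})\bigr)\,n^2 .
\end{equation}
On instances with $\OPT=\Omega(n^{1-1/d})$, the conclusion is a
$(1+O(\eps))$-approximation. The exponent of $n$ does not depend on
$\eps$, so annealing is an efficient polynomial-time approximation scheme
(EPTAS) on these instances.

\subsection{Proof outline}

We follow the free energy of the distribution of $X_t$, which is its
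expected length minus the temperature times its entropy. After a
normalization, this quantity increases neither under a step nor under
cooling. Its decrease in one step is bounded below by a
\emph{dissipation}, which measures the imbalance between each move and
its reverse. We show that small dissipation has three consequences.

First, few long edges run side by side, since two such edges with the
same direction admit a strongly improving move. This lets us cut the cube
into regions with little interaction between them, and ignore regions
with too many cities. Second, within each remaining region the tour is
nearly optimal given its other edges. A patching argument then bounds the
total length. Third, the entropy is nearly as large as the length permits,
since nearby cities are almost interchangeable.

Together these facts bound the excess free energy by a small error plus a
multiple of the square root of the dissipation. The square root makes the
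resulting time bound independent of the initial length and entropy.
For the failure probability, we apply the same argument to the process
conditioned on failure.

\subsection{Contributions}

To our knowledge, Theorem~\ref{thm:main} is the first polynomial-time
approximation scheme guarantee for simulated annealing on the Euclidean
traveling salesman problem, even for uniformly random cities in the
square. It concerns the unmodified algorithm and its final tour.
Corollary~\ref{cor:eptas} gives an EPTAS for cities drawn independently
from arbitrary bounded densities, and for well-spaced cities.

The theorem also allows the temperature to vary. Hajek~\cite{Hajek}
showed that, as $T_t$ decreases to zero, annealing converges to the
optimum exactly when $\sum_te^{-D/T_t}$ diverges. Here $D$ is the
greatest depth of a nonglobal local minimum.
Condition~\eqref{eq:criterion} is a finite-time counterpart for
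approximation, in which the depth depends only on the accuracy and the
dimension. Corollary~\ref{cor:schedules} verifies it for geometric
cooling and for one schedule that serves all accuracies at once.

Finally, the order $n^2$ is exact. On uniformly random cities, annealing
attains the limit~\eqref{eq:bhh} whenever $M/n^2\to\infty$
(Corollary~\ref{cor:bhh}). From a random initial tour, no acceptance rule
attains it when $M/n^2$ is bounded (Theorem~\ref{thm:lower}).

\subsection{Related work}

\paragraph{Approximation by annealing.}
Approximation schemes based on annealing are known for maximum
matching~\cite{SH} and minimum spanning tree~\cite{DRW}. Chen,
Mikulincer, Reichman, and Wein~\cite{CMRW} prove lower bounds for
independent sets, and describe how little is known for NP-hard problems.
Our starting point is the theorem of Skachkov and Dorn~\cite{SD} that
the Metropolis process at constant temperature is an EPTAS for
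induced-subgraph problems on minor-free graphs. From them we take the
idea of analyzing the process through regions that it does not know.
Their regions form a fixed division of a sparse input graph. A tour can
use any edge of the complete graph, so here we must also prove that the
process itself makes a division useful.

\paragraph{Annealing for tours.}
Bonomi and Lutton~\cite{BL} and Johnson and McGeoch~\cite{JM} study the
algorithm and its variants experimentally. Sasaki~\cite{Sasaki}
constructs instances on which the Metropolis process needs exponential
time to find an exact optimum. Meer~\cite{Meer} constructs instances on
which cooling finds one in polynomial time and constant temperature does
not. Manthey and van Rhijn~\cite{MvR} give evidence that logarithmic
cooling is inefficient for independent random edge lengths, a model
without geometry.

\paragraph{Local search and partitioning.}
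Arora~\cite{Arora} and Mitchell~\cite{Mitchell} gave approximation schemes
for all instances in the plane by dynamic programming. We do not compete
with their running times. Tours with no improving 2-opt move have constant
approximation ratio on random and smoothed instances~\cite{CKT,ERV}, and
worst-case ratio $\Theta(\log n/\log\log n)$ in the plane~\cite{BHZ}.
Lemma~\ref{lem:long} is a positive-temperature version of the packing
argument of Chandra, Karloff, and Tovey~\cite{CKT}.

The closest geometric result is due to Cohen-Addad and Mathieu~\cite{CM}.
They obtain additive error $O(\eps\sqrt n)$ in the square by a local
search that exchanges $O(\eps^{-2})$ edges at a time, with a time bound of
$n^{\mathrm{poly}(1/\eps)}$. Annealing exchanges two edges at a time.
Like theirs, our patching argument descends from Karp's partitioning
algorithm~\cite{Karp}. The randomly shifted grid is as in~\cite{Arora}.

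\paragraph{Free energy before equilibrium.}
Holley~\cite{Holley} used the decrease of free energy to study
lattice spin dynamics at all temperatures. Liu, Mohanty, Raghavendra,
Rajaraman, and Wu~\cite{LMRRW} showed how small dissipation yields
guarantees for optimization without mixing. We use this principle, and add
a potential that remains monotone under cooling and controls the final
state. Lemma~\ref{lem:classes} is a path comparison in the style
of~\cite{DS}. Bounding a probability by the entropy cost of conditioning
follows Marton~\cite{Marton}. Lemma~\ref{lem:entropy} reveals a tour one
city at a time, as is done for random permutations in~\cite{LY}.

\section{A free-energy bound for annealing}\label{sec:general}

This section uses no geometry. Tours return in Section~\ref{sec:tours}.

\subsection{Free energy and dissipation}

Let $\Omega$ be a finite set, let $L:\Omega\to\mathbb R$, and put
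$\OPT=\min L$. Fix a symmetric set of ordered pairs of distinct states,
called \emph{moves}. Let $q$ be a symmetric stochastic matrix with
$q(x,y)\ge1/N$ for every move $(x,y)$. At inverse temperature $\beta>1$,
the acceptance and transition probabilities for $x\ne y$ are
\[
A_\beta(x,y)=\min\{1,e^{-\beta(L(y)-L(x))}\},\qquad
P_\beta(x,y)=q(x,y)A_\beta(x,y).
\]
The remaining probability is $P_\beta(x,x)$. For all $x,y$,
\begin{equation}\label{eq:balance}
P_\beta(x,y)=e^{\beta(L(x)-L(y))}P_\beta(y,x).
\end{equation}

For a distribution $\mu$ on $\Omega$, let
$H(\mu)=-\sum_x\mu(x)\log\mu(x)$. Define
\begin{align*}
\KL(\mu)&=\E_\mu L-H(\mu)+\log\sum_xe^{-L(x)},\\
\Psi_\beta(\mu)&=\E_\mu L-\OPT+\frac{\KL(\mu)}{\beta-1}.
\end{align*}
The first quantity is the relative entropy of $\mu$ with respect to the
distribution proportional to $e^{-L}$, so it is nonnegative.
Hence $\Psi_\beta(\mu)\ge\E_\mu L-\OPT$, and $\Psi_\beta(\mu)$ is
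nonincreasing in $\beta$. Moreover,
\begin{equation}\label{eq:free}
(\beta-1)\Psi_\beta(\mu)=\beta\,\E_\mu L-H(\mu)
+(\text{a term independent of }\mu).
\end{equation}
Thus $\Psi_\beta$ is a normalized free energy.

For $z,w\ge0$, put $\phi(z,w)=z\log(z/w)-z+w\ge0$, where $\phi(0,w)=w$
and $\phi(z,0)=\infty$ for $z>0$. Fix a parameter $\Theta\ge1$, and set
\[
\psi(u,v)=\inf_{z\ge0}\bigl\{\Theta\,\phi(z,u)+\phi(z,v)\bigr\}.
\]
This function is finite, nonnegative, and homogeneous of degree one.

\begin{lemma}\label{lem:psi}
For all $u,v,\theta\ge0$,
\[
(\sqrt u-\sqrt v)^2\le2\psi(u,v),\qquad
\min\{\theta,\Theta\}\,u\le2\psi(u,v)+2e^\theta v.
\]
\end{lemma}

\begin{proof}
The bound $\log\sqrt{w/z}\le\sqrt{w/z}-1$ gives
$\phi(z,w)\ge(\sqrt z-\sqrt w)^2$. So
$(\sqrt u-\sqrt v)^2\le2\phi(z,u)+2\phi(z,v)$ for every $z$, which proves
the first claim.

For real $\xi$, the inequality $\phi(z,e^\xi w)\ge0$ rearranges to
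$\xi z\le\phi(z,w)+(e^\xi-1)w$. Add its instance $(\xi,w)=(\theta,v)$ to
$\Theta$ times its instance $(\xi,w)=(-\theta/\Theta,u)$. This gives
\[
\Theta(1-e^{-\theta/\Theta})u\le\Theta\,\phi(z,u)+\phi(z,v)+(e^\theta-1)v.
\]
The left side is at least $\frac12\min\{\theta,\Theta\}u$.
Take the infimum over $z$.
\end{proof}

Let $\mu,\nu$ be any two distributions on $\Omega$. The forward and
backward flows of a move $(x,y)$ are
\[
u(x,y)=\mu(x)A_\beta(x,y),\qquad v(x,y)=\nu(y)A_\beta(y,x).
\]
For a set $\calM$ of moves, let $u(\calM)$ and $v(\calM)$ be the sums of
these flows. Its \emph{dissipation} is
\[
\calD(\calM)=\sum_{(x,y)\in\calM}\psi\bigl(u(x,y),v(x,y)\bigr).
\]
We write $\calD$, or $\calD_\beta(\mu,\nu)$, for the dissipation of the
set of all moves. Summing the second bound of Lemma~\ref{lem:psi} gives
\begin{equation}\label{eq:flow}
\min\{\theta,\Theta\}\,u(\calM)\le2\calD(\calM)+2e^\theta v(\calM)
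\qquad(\theta\ge0).
\end{equation}

\subsection{Small classes of states}

\begin{lemma}\label{lem:classes}
Partition $\Omega$ into classes of at most $S$ states, where $S\ge3$.
Suppose that each class is connected by moves within it, and that $L$
varies by at most $h$ on each class. Let $g(x)$ be $L(x)$ minus the minimum
of $L$ on the class of $x$. Let $\calM$ be the set of moves that stay
within a class. Then
\[
\E_\mu g\le\frac{\log S}{\beta}\bigl(5+4Se^{\beta h}\calD(\calM)\bigr).
\]
\end{lemma}

\begin{proof}
Fix a class $\mathcal C$ and a state $x^*\in\mathcal C$ with $g(x^*)=0$.
Let $\calM_{\mathcal C}$ be the set of moves within $\mathcal C$. Put
$f_0=\sqrt{\mu e^{\beta g}}$ and $f_1=\sqrt{\nu e^{\beta g}}$.
For $(x,y)\in\calM_{\mathcal C}$,
\[
e^{-\beta g(x)}A_\beta(x,y)=e^{-\beta g(y)}A_\beta(y,x)
=e^{-\beta\max\{g(x),g(y)\}}\ge e^{-\beta h}.
\]
Lemma~\ref{lem:psi} therefore gives
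\begin{equation}\label{eq:one-move}
(f_0(x)-f_1(y))^2\le2e^{\beta h}\psi\bigl(u(x,y),v(x,y)\bigr).
\end{equation}

Join $x\in\mathcal C$ to $x^*$ by a simple path $x=x_0,\ldots,x_k=x^*$
in $\mathcal C$, so $k<S$. Consider the alternating sequence
$f_0(x_0),f_1(x_1),f_0(x_2),\ldots$. Each consecutive difference is bounded
by~\eqref{eq:one-move}, applied to $(x_i,x_{i+1})$ for even $i$ and to
$(x_{i+1},x_i)$ for odd $i$. The square of the last term is $\mu(x^*)$ or
$\nu(x^*)$. By Cauchy--Schwarz,
\[
\mu(x)e^{\beta g(x)}\le Y_{\mathcal C}
:=2\mu(x^*)+2\nu(x^*)+4Se^{\beta h}\calD(\calM_{\mathcal C}).
\]
Put $\gamma=(\log S)/\beta\ge1/\beta$. If $g(x)>\gamma$, then
$g(x)e^{-\beta g(x)}\le\gamma/S$. Hence
\[
\sum_{x\in\mathcal C}\mu(x)g(x)\le\gamma\mu(\mathcal C)+\gamma Y_{\mathcal C}.
\]
Sum over the classes.
\end{proof}

\subsection{Cooling}

\begin{lemma}\label{lem:cooling}
Let $1<\beta_0\le\cdots\le\beta_{M-1}$. Let $X_t$ start at a fixed state
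and use $P_{\beta_t}$ in step $t$. Suppose that $E\ge0$ and $B_t>0$ satisfy
\begin{equation}\label{eq:hypothesis}
\Psi_{\beta_t}(\mu)\le E+\sqrt{B_t\,\calD_{\beta_t}(\mu,\nu)}
\end{equation}
for all $t<M$ and all distributions $\mu,\nu$. If
$\mathcal A\subseteq\Omega$ and $p=\Prb\{X_M\in\mathcal A\}>0$, then
\[
\E[L(X_M)\mid X_M\in\mathcal A]-\OPT
\le E+N\Bigl(\sum_{t<M}\frac1{\beta_tB_t}\Bigr)^{-1}
+\frac{1+\Theta}{\beta_0-1}\log\frac1p .
\]
\end{lemma}

\begin{proof}
Write $P_t=P_{\beta_t}$ and $\beta_M=\beta_{M-1}$.

\paragraph{The conditioned process.}
Conditionally on $X_M\in\mathcal A$, let $\mu_t$ be the distribution of
$X_t$ and $W_t$ that of $(X_t,X_{t+1})$. Let $h_t(x)$ be the probability
that the chain ends in $\mathcal A$ when started from $x$ at time $t$.
If $\mu_t(x)>0$, the Markov property gives
\[
W_t(x,y)=\mu_t(x)P_t(x,y)\,h_{t+1}(y)/h_t(x).
\]
When $\phi$ is summed over two probability distributions, its linear terms
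cancel. Thus
\[
\kappa_t:=\sum_{x,y}\phi\bigl(W_t(x,y),\mu_t(x)P_t(x,y)\bigr)
=\E_{\mu_{t+1}}\log h_{t+1}-\E_{\mu_t}\log h_t .
\]
These numbers are nonnegative, and their sum is $\log(1/p)$.

\paragraph{One step.}
By~\eqref{eq:balance} and~\eqref{eq:free},
\begin{align*}
\sum_{x,y}\phi\bigl(W_t(x,y),\mu_{t+1}(y)P_t(y,x)\bigr)
&=\kappa_t+\sum_{x,y}W_t(x,y)
 \log\frac{\mu_t(x)P_t(x,y)}{\mu_{t+1}(y)P_t(y,x)}\\
&=\kappa_t+(\beta_t-1)
 \bigl(\Psi_{\beta_t}(\mu_t)-\Psi_{\beta_t}(\mu_{t+1})\bigr).
\end{align*}
Add $\Theta\kappa_t$ to both sides. By the definition of $\psi$ with
$z=W_t(x,y)$, the left side becomes at least
$\sum_{x,y}\psi(\mu_t(x)P_t(x,y),\mu_{t+1}(y)P_t(y,x))$.
Keep only the moves, and use homogeneity and $q(x,y)\ge1/N$.
With $\calD_t=\calD_{\beta_t}(\mu_t,\mu_{t+1})$, we obtain
\[
\Psi_{\beta_{t+1}}(\mu_{t+1})\le\Psi_{\beta_t}(\mu_{t+1})
\le\Psi_{\beta_t}(\mu_t)-\frac{\calD_t}{N\beta_t}
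+\frac{1+\Theta}{\beta_0-1}\kappa_t .
\]

\paragraph{The recurrence.}
Set
\[
y_t=\Psi_{\beta_t}(\mu_t)-E-\frac{1+\Theta}{\beta_0-1}\sum_{j<t}\kappa_j .
\]
Then $y_{t+1}\le y_t-\calD_t/(N\beta_t)$, and
$y_t\le\sqrt{B_t\calD_t}$ by~\eqref{eq:hypothesis}.
If $y_M>0$, then every $y_t$ is positive, and
\[
\frac1{y_{t+1}}-\frac1{y_t}\ge\frac{y_t-y_{t+1}}{y_t^2}
\ge\frac1{N\beta_tB_t}.
\]
So in all cases $y_M\le N(\sum_t1/(\beta_tB_t))^{-1}$.
Since $\E_{\mu_M}L-\OPT\le\Psi_{\beta_M}(\mu_M)$, the lemma follows.
\end{proof}

\section{Dissipation on tours}\label{sec:tours}

Now $\Omega$ is the set of tours and the moves are the 2-opt moves.
In this section and the next, multiply all coordinates by $n^{1/d}$.
The cities then lie in a cube of volume $n$, the algorithm has
$\beta_t=1/T_t$, and the permitted error is $\eps n$.
The letter $C$ denotes constants that depend only on $d$ and may change
from line to line.

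Fix a number $\eta\le1/4$ that is an integer power of two, and take
\begin{equation}\label{eq:parameters}
s=\eta^{-2},\qquad m=\eta^{-3d},\qquad \Theta=\log n,\qquad
\beta\ge\eta^{-2}.
\end{equation}
The distributions $\mu,\nu$ are arbitrary, and
$\calD=\calD_\beta(\mu,\nu)$.

\subsection{Parallel edges}

A \emph{scale} is a power of two $\ell$ with
$\eta\le\ell<\sqrt d\,n^{1/d}$. For each scale, tile space by half-open
cubic cells of diameter $\ell/2$. Write $n_Q$ for the number of cities in
a set $Q$. A \emph{link} of scale $\ell$ is an unordered pair of distinct
cells of this tiling that contain cities and are at distance at most
$2\ell$. Each cell belongs to at most $C$ links, so there are at most
$Cn\ell^{-d}$ links of scale $\ell$.

An edge with length in $(\ell,2\ell]$ joins the two cells of exactly one
link of scale $\ell$. We say that it \emph{uses} this link. For a link
$\lambda$, let $\ell_\lambda$ be its scale, and let $k_\lambda(x)$ count
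the edges of the tour $x$ that use it. Define
\[
Z(x)=\sum_\lambda\ell_\lambda\,(k_\lambda(x)-2)_+ .
\]
For any family $\mathcal F$ of links, the edges of $x$ that use links in
$\mathcal F$ have total length at most
\begin{equation}\label{eq:family}
4\sum_{\lambda\in\mathcal F}\ell_\lambda+2Z(x).
\end{equation}
Apply this to all links of scale at least $\ell_0$, where $\ell_0\ge\eta$
is a power of two. Since $d\ge2$,
\begin{equation}\label{eq:long-length}
\sum_{e\in x:\,|e|>\ell_0}|e|\le Cn\ell_0^{1-d}+2Z(x).
\end{equation}
Edges of length at most one contribute at most $n$, so
\begin{equation}\label{eq:crude}
L(x)\le Cn+2Z(x).
\end{equation}

\begin{lemma}\label{lem:long}
We have $\E_\mu Z\le C\eta n+C\eta^{-d}\sqrt{n\calD}$.
\end{lemma}

\begin{proof}
Fix a link $\lambda=\{Q,Q'\}$ of scale $\ell$. Let $\calM_\lambda$ consist
of the moves $(x,y)$ that remove two edges which use $\lambda$ and which
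$x$ traverses in the same direction between $Q$ and $Q'$. This condition
does not depend on the orientation of $x$. Two such edges have no common
city. If $k'$ and $k''$ edges go in the two directions, the number of these
moves from $x$ is
$\binom{k'}2+\binom{k''}2\ge\frac14(k_\lambda(x)-2)_+^2$.

Each such move creates one edge inside $Q$ and one inside $Q'$. It shortens
the tour by more than $2\ell-\ell=\ell$. The new tour $y$ has at most $n_Q$
edges inside $Q$ and at most $n_{Q'}$ inside $Q'$. So at most $n_Qn_{Q'}$
moves of $\calM_\lambda$ end at $y$. Consequently
\[
u(\calM_\lambda)\ge\tfrac14\E_\mu(k_\lambda-2)_+^2,\qquad
v(\calM_\lambda)\le e^{-\beta\ell}n_Qn_{Q'}.
\]
Apply~\eqref{eq:flow} with $\theta=\beta\ell/2$, and put
$\theta_\ell=\min\{\beta\ell/2,\log n\}\ge1$. Taking square roots gives
\begin{equation}\label{eq:one-link}
\E_\mu(k_\lambda-2)_+
\le Ce^{-\beta\ell/4}(n_Q+n_{Q'})+C\sqrt{\calD(\calM_\lambda)/\theta_\ell}.
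\end{equation}

Multiply~\eqref{eq:one-link} by $\ell$ and sum over all links. The first
terms contribute at most
$Cn\sum_\ell\ell e^{-\beta\ell/4}\le Cn/\beta\le C\eta n$.
The removed edges determine the link, so the sets $\calM_\lambda$ are
disjoint. By Cauchy--Schwarz, the second terms contribute at most
\[
C\sqrt{\calD}\,\Bigl(\sum_\ell n\ell^{2-d}/\theta_\ell\Bigr)^{1/2}.
\]
Here $\ell^{2-d}\le\eta^{2-d}$. There are at most $C\log(n/\eta)$ scales, so
\[
\sum_\ell\frac1{\theta_\ell}
\le\sum_\ell\frac2{\beta\ell}+\frac{C\log(n/\eta)}{\log n}\le\frac C\eta .
\qedhere
\]
\end{proof}

\subsection{Regional improvements}

A \emph{region} is a cube of side $s$ containing at least one city.
A region $R$ is \emph{light} if $n_R\le m$, and \emph{heavy} otherwise.
An edge is \emph{internal} to $R$ if both of its cities lie in $R$.
Let $L_R(x)$ be the total length of the internal edges of $x$, and let
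$b_R(x)$ be the number of its edges with exactly one city in $R$.

Two tours belong to the same \emph{$R$-class} if they have the same
noninternal edges. Let $g_R(x)$ be $L(x)$ minus the minimum length in the
$R$-class of $x$.

\begin{lemma}\label{lem:light}
For every family $\mathcal R$ of disjoint light regions,
\[
\sum_{R\in\mathcal R}\E_\mu g_R\le C\eta n+e^{C\beta ms}\calD .
\]
\end{lemma}

\begin{proof}
Fix $R$ and a tour with $j\le n_R$ internal edges. If $j=0$, its class has
one element. Otherwise, deleting these edges leaves $j$ disjoint paths
with ends in $R$, some of which may be single cities. The class consists
of the tours obtained by ordering these paths cyclically and orienting them.
It has at most $2^jj!\le(2m)^{n_R}$ elements, and $L$ varies on it by at
most $\sqrt d\,ms$.

Keep one path fixed. Reversing a run of consecutive other paths either
leaves the tour unchanged or is a 2-opt move within the class. Such
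reversals reach every arrangement: fill the positions in order, with one
reversal to bring in the desired path and at most one more to orient it.
Thus the class is connected.

Apply Lemma~\ref{lem:classes} with $S=(2m)^{n_R}$ and $h=\sqrt d\,ms$.
Since $\log(2m)\le C/\eta$ and $\beta\ge\eta^{-2}$, it gives
\[
\E_\mu g_R\le C\eta\,n_R+e^{C\beta ms}\calD(\calM_R),
\]
where $\calM_R$ is the set of moves within $R$-classes. These moves remove
only edges internal to $R$, so the sets $\calM_R$ are disjoint.
Sum over $R$.
\end{proof}

We next compare the best tour in a class with a fixed optimal tour $o$.
We use the following standard bound, which in particular gives
$\OPT\le Cn$.

\begin{theorem}[Few~\cite{Few}]\label{thm:few}
Any $k\ge1$ points in a cube of side $a$ in $\mathbb R^d$ have a cyclic
order in which the distances between consecutive points sum to at most
$Cak^{1-1/d}$.
\end{theorem}

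\begin{lemma}\label{lem:patch}
For every region $R$ and every tour $x$,
\[
L_R(x)\le L_R(o)+g_R(x)+Cs\bigl(b_R(x)+b_R(o)\bigr)^{1-1/d}.
\]
\end{lemma}

\begin{proof}
We first show that any $k\ge1$ disjoint paths with ends in $R$ can be
joined into one closed route by internal edges of total length at most
$Csk^{1-1/d}$. Represent each path by an edge between two terminals placed
at its ends, treating all $2k$ terminals as distinct. Add the cycle through
the terminals given by Theorem~\ref{thm:few}, and a second copy of every
other edge of this cycle. The resulting multigraph is connected and
$4$-regular, so it has an Euler circuit. Join the paths in the order and
directions in which the circuit traverses them. By the triangle inequality,
the joining edges cost at most twice the length of the cycle.

The lemma is immediate if $x$ has no internal edge. It is also immediate
if $R$ contains all cities, because $o$ is then in the class of $x$.
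Assume neither holds, so that $b_R(x),b_R(o)\ge2$.

The internal edges of $o$ divide the cities of $R$ into $b_R(o)/2$ paths.
Joining them gives a route through all cities of $R$ of length at most
$L_R(o)+Cs\,b_R(o)^{1-1/d}$.

Delete the internal edges of $x$. This leaves some isolated cities of $R$
and at most $b_R(x)$ other paths, all with ends in $R$. If there are
isolated cities, connect them into one path in their order along the route
just constructed. This costs no more than that route. Join the at most
$b_R(x)+1$ resulting paths. We obtain a tour $y$ in the class of $x$ with
\[
L_R(y)\le L_R(o)+Cs\bigl(b_R(x)+b_R(o)\bigr)^{1-1/d}.
\]
Finally, $L_R(x)-L_R(y)=L(x)-L(y)\le g_R(x)$.
\end{proof}

Tile space by half-open cubes of side $s$, and translate the tiling by a
uniformly random vector in $[0,s)^d$. Write $\E_{\mathrm{grid}}$ for the
average over this vector. Sums over regions below refer to this tiling.

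\begin{lemma}\label{lem:division}
If $n>s^d$, then every tour $x$ satisfies
\[
L(x)-\OPT\le\E_{\mathrm{grid}}\sum_{R\text{ light}}g_R(x)+C\eta n+CZ(x).
\]
\end{lemma}

\begin{proof}
Call an edge \emph{cut} if its cities lie in different regions. An edge
$e$ is cut with probability at most $\sqrt d\,|e|/s=\sqrt d\,\eta^2|e|$.
Every other edge is internal to one region.

\paragraph{Cut edges.}
The cut edges of length at most $1/\eta$ have expected total length at most
$\sqrt d\,\eta L(x)$. By~\eqref{eq:long-length}, all longer edges together
have length at most $C\eta n+2Z(x)$.

\paragraph{Heavy regions.}
Edges of length at most $\eta$ contribute at most $\eta n$. Any other edge
internal to a heavy region uses a link of scale $\ell<\sqrt d\,s$ whose
cells meet that region. There are at most $n/m$ heavy regions, and each has
at most $C(s/\ell)^d$ such links of scale $\ell$. By~\eqref{eq:family},
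these edges have total length at most
\[
C\frac{ns^d}m\sum_{\ell\ge\eta}\ell^{1-d}+2Z(x)\le C\eta n+2Z(x),
\]
because $s^d/m=\eta^d$.

\paragraph{Light regions.}
For $b\ge0$, the weighted arithmetic--geometric mean inequality gives
\[
sb^{1-1/d}=(\eta s^d)^{1/d}\bigl(\eta^{-1/(d-1)}b\bigr)^{1-1/d}
\le\eta s^d+b/\eta .
\]
Since $n>s^d$, there are at most $3^dn/s^d$ regions. The sum
$\sum_Rb_R(x)$ counts each cut edge twice, so its mean is at most
$C\eta^2L(x)$. The same bound holds for $o$, as $L(o)\le L(x)$.
Summing Lemma~\ref{lem:patch} gives
\[
\E_{\mathrm{grid}}\sum_{R\text{ light}}L_R(x)
\le\OPT+\E_{\mathrm{grid}}\sum_{R\text{ light}}g_R(x)+C\eta n+C\eta L(x).
\]

Add the three contributions, and bound $\eta L(x)$ by~\eqref{eq:crude}.
\end{proof}

\subsection{Entropy}

When the cities are clustered, there can be $e^{\Omega(n\log n)}$ short
tours. A distribution can then have small expected length and still have
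large free energy. The next lemma excludes this when the dissipation is
small.

\begin{lemma}\label{lem:entropy}
We have $\KL(\mu)\le\E_\mu L+C\eta\beta n+n\log(1+\calD/n)$.
\end{lemma}

\begin{proof}
In this proof, the cells are those of a fixed tiling by half-open cubes of
side $\eta$. Put $H_0=\sum_Q\log(n_Q!)$. Fix a city $a_1$. Each tour has
two \emph{listings} $(a_1,a_2,\ldots,a_n)$, one for each orientation.

\paragraph{Counting tours.}
A given sequence of cells $Q_1,\ldots,Q_n$ arises from at most $e^{H_0}$
listings. Each of them has length at least
$\sum_{i<n}\operatorname{dist}(Q_i,Q_{i+1})$. For every cell $Q$, we have
$\sum_{Q'}e^{-\operatorname{dist}(Q,Q')}\le C\eta^{-d}$. Hence
\[
\log\sum_xe^{-L(x)}\le H_0+n\log(C\eta^{-d})\le H_0+C\eta\beta n,
\]
where we used $\eta\beta\ge1/\eta$. It remains to prove
\begin{equation}\label{eq:entropy-lower}
H(\mu)\ge H_0-C\eta\beta n-n\log(1+\calD/n).
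\end{equation}

\paragraph{Revealing a tour.}
Draw a tour from $\mu$ and choose one of its listings uniformly. Let $p(w)$
be the probability that the listing starts with the sequence $w$. Define
$p'(w)$ in the same way from $\nu$. For a prefix $w$ and a cell $Q$, let
$r(w,Q)$ be the number of cities in $Q$ that do not occur in $w$. Summing
over these cities $b$, put
\[
p(w,Q)=\sum_bp(wb),\qquad \bar p(w,Q)=\sum_b\bigl(p(wb)+p'(wb)\bigr).
\]
For one such city $a$ with $p(wa)>0$, define
\[
\rho(w,a)=\frac{r(w,Q)\,p(wa)}{\bar p(w,Q)}\le r(w,Q)\le n .
\]
Since $p(w)\ge p(w,Q)$,
\begin{equation}\label{eq:chain}
\log\frac{p(w)}{p(wa)}
\ge\log r(w,Q)-\log\frac{\bar p(w,Q)}{p(w,Q)}-\log\rho(w,a).
\end{equation}

Apply this to the random listing, with $w=w_i=(a_1,\ldots,a_i)$ and
$a=a_{i+1}$. Take expectations and sum over $2\le i\le n-1$. By the chain
rule, the left side is at most the entropy $H(\mu)+\log2$ of the listing.
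The product of the numbers $r(w_i,Q)$ over all $0\le i\le n-1$ is $e^{H_0}$,
and we omit two factors, each at most $n$. For each $i$, Jensen's
inequality bounds the mean of $\log(\bar p(w_i,Q)/p(w_i,Q))$ by $\log2$.
Therefore
\begin{equation}\label{eq:entropy-rho}
H(\mu)\ge H_0-Cn-\sum_{w,a}p(wa)\log\rho(w,a),
\end{equation}
where $w$ ranges over prefixes of lengths $2,\ldots,n-1$.

\paragraph{Large ratios.}
Put $\alpha=\exp(-2\sqrt d\,\eta\beta)$ and
$\Lambda=64\alpha^{-2}(1+\calD/n)$. The terms with $\rho(w,a)\le\Lambda$
contribute at most $n\log\Lambda$ to the sum in~\eqref{eq:entropy-rho}.

Fix a term with $\rho=\rho(w,a)>\Lambda$. Let $Q$ be the cell of $a$,
and write $r=r(w,Q)$ and $\bar p=\bar p(w,Q)$. Then $r>\Lambda$.
For each listing that starts with $wa$, and each city $b\ne a$ of $Q$
that is not in $w$, reverse the stretch from $a$ to $b$. The removed edges
have no common city, because $w$ has at least two cities. So this is a
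2-opt move. Let $\calM$ be the set of these moves; distinct choices of
the listing and of $b$ give distinct moves.

Each move changes the length by at most $2|a-b|\le2\sqrt d\,\eta$, so its
acceptance probability is at least $\alpha$. For fixed $b$, the reversal is
a bijection onto the listings that start with $wb$. A tour has twice the
probability of each of its listings. Thus
\[
u(\calM)\ge2\alpha(r-1)p(wa)\ge\alpha r\,p(wa)=\alpha\rho\bar p,
\qquad v(\calM)\le2\bar p .
\]
Apply~\eqref{eq:flow} with $\theta=\frac12\log\rho$, which lies in
$[2,\Theta]$. Since $\alpha\sqrt\rho\ge8$,
\[
\theta\,u(\calM)\le2\calD(\calM)+4\sqrt\rho\,\bar p
\le2\calD(\calM)+u(\calM).
\]
It follows that $u(\calM)\log\rho\le8\calD(\calM)$, and so
\[
p(wa)\log\rho\le\frac{8\calD(\calM)}{\alpha\Lambda}.
\]

A move $(x,y)$ and a listing of $x$ determine $wa$: it is the prefix that
ends with the first removed edge. Hence each move belongs to at most two of
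the sets $\calM$. The terms with $\rho>\Lambda$ therefore contribute at most
$16\calD/(\alpha\Lambda)\le n$. Finally,
$\log\Lambda\le C\eta\beta+\log(1+\calD/n)$, so~\eqref{eq:entropy-rho}
gives~\eqref{eq:entropy-lower}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Keep the scaling and the parameters~\eqref{eq:parameters}. We choose
$\eta$ at the end.

\paragraph{The expected length.}
We claim that, for all $\mu,\nu$,
\begin{equation}\label{eq:length}
\E_\mu L-\OPT\le C\eta n+e^{C\beta ms}\sqrt{n\calD}.
\end{equation}
If $\calD>n$, then~\eqref{eq:crude} and Lemma~\ref{lem:long} give
$\E_\mu L\le C\eta^{-d}\sqrt{n\calD}$, which suffices. Now let
$\calD\le n$, so that $\calD\le\sqrt{n\calD}$. If $n\le s^d$, one light
region $R$ contains all cities. Then $g_R=L-\OPT$, and
Lemma~\ref{lem:light} gives~\eqref{eq:length}. If $n>s^d$, average
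Lemma~\ref{lem:division} over $\mu$. Apply Lemma~\ref{lem:light} for each
position of the grid, and Lemma~\ref{lem:long} to the last term.

\paragraph{The free energy.}
We have $\OPT\le Cn$ and $\log(1+z)\le\sqrt z$ for $z\ge0$.
Lemma~\ref{lem:entropy} therefore gives
\[
\frac{\KL(\mu)}{\beta-1}\le(\E_\mu L-\OPT)+C\eta n+\sqrt{n\calD}.
\]
Together with~\eqref{eq:length}, this yields a constant $C_0\ge2$,
depending only on $d$, such that
\[
\Psi_\beta(\mu)\le C_0\eta n+\sqrt{ne^{C_0\beta ms}\,\calD_\beta(\mu,\nu)}
\qquad\text{for all }\beta\ge\eta^{-2}.
\]

\paragraph{The schedule.}
Let $\eta$ be the largest power of two with $(C_0+2)\eta\le\eps$.
Choose $c_d$ and $C_d$ so that, for every $\eps\in(0,1)$,
\[
T_*\le\eta^2,\qquad \Delta\ge(C_0+2)ms=(C_0+2)\eta^{-3d-2}.
\]
Condition on the tour at the first time with $T_t\le T_*$, and restart the
clock there. Our bounds will not depend on this tour, so we may assume
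that $T_0\le T_*$ and that $X_0$ is fixed.

Apply Lemma~\ref{lem:cooling} with $E=C_0\eta n$ and
$B_t=ne^{C_0\beta_tms}$. Since
$\beta_t/\eta\le\beta_t^2\le e^{2\beta_t}$, we have
$\beta_tB_t\le\eta ne^{\Delta\beta_t}$. By~\eqref{eq:criterion} and
$N\le n^2$,
\[
N\Bigl(\sum_{t<M}\frac1{\beta_tB_t}\Bigr)^{-1}\le\eta n .
\]
Also $(1+\Theta)/(\beta_0-1)\le4\eta^2\log n\le\eta\log n$.
For every set $\mathcal A$ of tours with
$p=\Prb\{X_M\in\mathcal A\}>0$, we conclude that
\[
\E[L(X_M)\mid X_M\in\mathcal A]-\OPT
\le(\eps-\eta)n+\eta\log n\,\log(1/p).
\]
Taking $\mathcal A=\Omega$ proves the bound on the expectation.
For $\mathcal A=\{x:L(x)>\OPT+\eps n\}$, either $p=0$ or the left side
exceeds $\eps n$. In the second case, $\log(1/p)\ge n/\log n$.
Dividing all lengths by $n^{1/d}$ completes the proof.
\end{proof}

\begin{remark}
Section~\ref{sec:general} allows proposals other than the designated moves.
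One may therefore mix in segment insertions or any other symmetric
proposals. If each 2-opt move keeps probability at least $1/(Kn^2)$, the
theorem holds with $Kn^2$ on the right of~\eqref{eq:criterion}.
The proof also works for any fixed norm on $\mathbb R^d$, with constants
that depend on the norm.
\end{remark}

\section{Applications}\label{sec:applications}

We return to the unit cube.

\begin{corollary}\label{cor:schedules}
Both conclusions of Theorem~\ref{thm:main} hold in each of the following
cases.
\begin{enumerate}
\item Constant temperature: $T_t=T_*$ and $M\ge e^{\Delta/T_*}n^2$.
\item Geometric cooling: $T_t=T_0\exp(-t/(Kn^2))$, where $T_0\ge T_*$,
$K\ge2e^{3\Delta/T_*}$, and $M\ge Kn^2(1+\log(T_0/T_*))$.
\item The schedule
\begin{equation}\label{eq:universal}
T_t=\bigl(\log(e+t/n^2)\bigr)^{-2/(3d+4)},
\end{equation}
with any $M\ge K_dn^2$ and with
$\eps=A_d\bigl(\log(e+M/n^2)\bigr)^{-1/(3d+4)}$.
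The constants $A_d,K_d$ depend only on $d$.
\end{enumerate}
\end{corollary}

\begin{proof}
We check~\eqref{eq:criterion}. The first case is~\eqref{eq:headline}.
In the second, at least $Kn^2/2$ steps have temperature in $[T_*/e,T_*]$.

In the third, put $k=3d+4$ and $z=\log(e+M/n^2)$. For $M/2\le t<M$,
we have $z^{-2/k}\le T_t\le2z^{-2/k}$. If $A_d$ is large enough, these
steps satisfy $T_t\le T_*$ and $\Delta/T_t\le C_dA_d^{2-k}z\le z/2$.
They contribute at least $\lfloor M/2\rfloor(e+M/n^2)^{-1/2}$ to the sum.
If $K_d$ is large enough, this is at least $n^2$, and $\eps<1$.
\end{proof}

The second family of instances below is the smoothed model of~\cite{ERV}.
The case $\varphi=1$ is that of uniformly random cities.

\begin{corollary}\label{cor:eptas}
Let $\varphi\ge1$ and $\eps\in(0,1)$. Suppose that either
\begin{enumerate}
\item any two cities are at distance at least $(\varphi n)^{-1/d}$; or
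\item the cities are independent, and each has a density bounded by
$\varphi$.
\end{enumerate}
There is a temperature, depending only on $d,\varphi,\eps$, at which the
algorithm returns a tour of length at most $(1+\eps)\OPT$ after
\[
\exp\bigl(O_d((\varphi^{1/d}/\eps)^{3d+4})\bigr)\,n^2
\]
steps, from any initial tour, with probability at least
$1-e^{-n/\log n}-2^{1-n}$.
\end{corollary}

\begin{proof}
We show that $\OPT\ge c\varphi^{-1/d}n^{1-1/d}$ except with probability
$2^{1-n}$, where $c\in(0,1]$ depends only on $d$. Then
Theorem~\ref{thm:main} applies with accuracy $c\varphi^{-1/d}\eps$.
The first case is immediate.

In the second, fix an order $a_1,\ldots,a_n$ of the cities and a number
$\zeta>0$. Integrating over $a_n,\ldots,a_2$ in turn gives
\[
\E\exp\Bigl(-\zeta\sum_{i<n}|a_{i+1}-a_i|\Bigr)
\le(C\varphi\zeta^{-d})^{n-1}.
\]
Choose $\zeta=(4C\varphi n)^{1/d}$. There are fewer than $n^{n-1}$ tours,
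so $\E e^{-\zeta\OPT}\le4^{1-n}$. By Markov's inequality,
$\OPT\le(n-1)(\log2)/\zeta$ has probability at most $2^{1-n}$.
\end{proof}

\begin{corollary}\label{cor:bhh}
Let the cities be the first $n$ terms of a sequence of independent points
with density $f$ on $[0,1]^d$. For each $n$, run the
schedule~\eqref{eq:universal} for $M(n)$ steps from any initial tour.
If $M(n)/n^2\to\infty$, then almost surely
\[
\frac{L(X_{M(n)})}{\OPT}\longrightarrow1,\qquad
\frac{L(X_{M(n)})}{n^{1-1/d}}\longrightarrow
c_{\mathrm{BHH}}\int f^{1-1/d}.
\]
\end{corollary}

\begin{proof}
The accuracy in the third case of Corollary~\ref{cor:schedules} tends to
zero, and the failure probabilities are summable.
Apply the Borel--Cantelli lemma and~\eqref{eq:bhh}.
\end{proof}

\section{A quadratic lower bound}\label{sec:lower}

The condition $M(n)/n^2\to\infty$ in Corollary~\ref{cor:bhh} cannot be
weakened. In $O(n^2)$ steps, many necessary edges are never proposed.

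\begin{theorem}\label{thm:lower}
For each $d\ge2$ there are $c>0$ and $n_0$ such that the following holds.
Take $n\ge n_0$ independent uniform cities in $[0,1]^d$ and an independent
uniform initial tour. Make $M$ uniform 2-opt proposals, and accept or reject
them by any rule, which may depend on the instance and the whole history.
Put $\delta=ce^{-13M/n^2}$. Then
\[
\Prb\Bigl\{\min_{t\le M}L(X_t)\ge\OPT+\delta n^{1-1/d}\Bigr\}\ge\delta .
\]
\end{theorem}

\begin{proof}
Scale the cube to volume $n$, and place $\lfloor n^{1/d}/3\rfloor^d$
disjoint open cubes of side three in it. Call one of them \emph{special} if
it contains exactly three cities, all within distance $1/100$ of its center.
For large $n$, the probability of this is bounded below by a positive
constant depending only on $d$.

Call a special cube \emph{missed} if none of the three edges between its
cities occurs in $X_0,\ldots,X_M$. A given edge lies in $X_0$ with
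probability $2/(n-1)$. An absent edge $ab$ is created by at most two of the
$N$ moves: one removes the edges leaving $a$ and $b$, and the other removes
the edges entering them. Given the cities, a special cube is therefore
missed with probability at least
\[
\Bigl(1-\frac6{n-1}\Bigr)\Bigl(1-\frac6N\Bigr)^M\ge\tfrac12e^{-13M/n^2}
\]
for large $n$. Let $J$ be the number of missed cubes. If $c$ is small
enough, then $\E J\ge10\delta n$. Since $J\le n$, we have
$J\ge5\delta n$ with probability at least $5\delta$.

It remains to show that $L(X_t)\ge\OPT+J/5$ for every $t\le M$.
Each edge of $X_t$ at a city of a missed cube crosses the unit sphere around
the center of that cube. Subdivide the edge there by an auxiliary vertex.
This does not change the length of the cycle.

Treat the missed cubes one at a time. Orient the current cycle. The three
cities of the cube have three distinct successors on its sphere. Among three
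unit vectors, two have inner product at least $-1/2$. So two of the cities,
$a$ and $b$, have successors with $|a'-b'|\le\sqrt3$. The 2-opt move on
$(a,a')$ and $(b,b')$ saves at least
\[
2\cdot\frac{99}{100}-\frac2{100}-\sqrt3>\frac15 .
\]
It changes no edge at a city of another missed cube. After all $J$ moves,
skip the auxiliary vertices. The resulting tour has length at most
$L(X_t)-J/5$.
\end{proof}

\section{Discussion}\label{sec:discussion}

Theorem~\ref{thm:main} holds for every instance, but its error is additive.
It gives no useful ratio when $\OPT$ is much smaller than $n^{1-1/d}$, for
example when the cities lie near a short curve. Local search with exchanges
of bounded size has no constant worst-case ratio~\cite{BHZ}. We do not know
whether cooling through all length scales achieves one in polynomial time.

The dependence on $n$ is optimal for uniform proposals, while the dependence
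on accuracy remains open. On uniformly random cities, the number of steps
needed to reach ratio $1+\eps$ with probability tending to one lies between
$\Omega(n^2\log(1/\eps))$ and $\exp(O_d(\eps^{-3d-4}))\,n^2$.
We have not optimized the exponent, and the constants are far from
practical. The error of the schedule~\eqref{eq:universal} is at most a
negative power of $\log(M/n^2)$. This is the form that Huse and
Fisher~\cite{HF} predicted for slowly cooled disordered systems.
A lower bound of the same form would confirm their prediction for tours.

Fast implementations propose moves only between nearby cities~\cite{JM},
and Theorem~\ref{thm:lower} does not apply to them.
Lemmas~\ref{lem:light} and~\ref{lem:entropy} use only moves that involve
two cities within a bounded multiple of the typical spacing.
Lemma~\ref{lem:long} uses moves at every scale. A near-linear bound for
local proposals would need a different way to control long edges.

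\section*{Use of AI tools}
This paper, including its proofs, was produced by an AI model
(Claude, Anthropic).

\begin{thebibliography}{99}

\bibitem{Arora}
S. Arora.
Polynomial time approximation schemes for Euclidean traveling salesman and
other geometric problems.
\emph{Journal of the ACM}, 45(5):753--782, 1998.

\bibitem{BHH}
J. Beardwood, J. H. Halton, and J. M. Hammersley.
The shortest path through many points.
\emph{Proceedings of the Cambridge Philosophical Society}, 55:299--327, 1959.

\bibitem{BL}
E. Bonomi and J.-L. Lutton.
The $N$-city travelling salesman problem: Statistical mechanics and the
Metropolis algorithm.
\emph{SIAM Review}, 26(4):551--568, 1984.

\bibitem{BHZ}
U. A. Brodowsky, S. Hougardy, and X. Zhong.
The approximation ratio of the $k$-Opt heuristic for the Euclidean traveling
salesman problem.
arXiv:2109.00069, 2021.

\bibitem{Cerny}
V. \v{C}ern\'y.
Thermodynamical approach to the traveling salesman problem: An efficient
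simulation algorithm.
\emph{Journal of Optimization Theory and Applications}, 45:41--51, 1985.

\bibitem{CKT}
B. Chandra, H. Karloff, and C. Tovey.
New results on the old $k$-opt algorithm for the traveling salesman problem.
\emph{SIAM Journal on Computing}, 28(6):1998--2029, 1999.

\bibitem{CMRW}
Z. Chen, D. Mikulincer, D. Reichman, and A. S. Wein.
Time lower bounds for the Metropolis process and simulated annealing.
In \emph{APPROX/RANDOM}, pages 47:1--47:22, 2025. arXiv:2312.13554.

\bibitem{CM}
V. Cohen-Addad and C. Mathieu.
Effectiveness of local search for geometric optimization.
In \emph{Symposium on Computational Geometry (SoCG)}, 2015. arXiv:1410.0553.

\bibitem{DS}
P. Diaconis and D. Stroock.
Geometric bounds for eigenvalues of Markov chains.
\emph{Annals of Applied Probability}, 1(1):36--61, 1991.

\bibitem{DRW}
B. Doerr, A. Rajabi, and C. Witt.
Simulated annealing is a polynomial-time approximation scheme for the
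minimum spanning tree problem.
\emph{Algorithmica}, 86:64--89, 2024.

\bibitem{ERV}
M. Englert, H. R\"oglin, and B. V\"ocking.
Worst case and probabilistic analysis of the 2-Opt algorithm for the TSP.
\emph{Algorithmica}, 68(1):190--264, 2014.

\bibitem{Few}
L. Few.
The shortest path and the shortest road through $n$ points.
\emph{Mathematika}, 2:141--144, 1955.

\bibitem{Hajek}
B. Hajek.
Cooling schedules for optimal annealing.
\emph{Mathematics of Operations Research}, 13(2):311--329, 1988.

\bibitem{Holley}
R. Holley.
Free energy in a Markovian model of a lattice spin system.
\emph{Communications in Mathematical Physics}, 23:87--99, 1971.

\bibitem{HF}
D. A. Huse and D. S. Fisher.
Residual energies after slow cooling of disordered systems.
\emph{Physical Review Letters}, 57:2203--2206, 1986.

\bibitem{JM}
D. S. Johnson and L. A. McGeoch.
The traveling salesman problem: A case study.
In E. Aarts and J. K. Lenstra, editors,
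\emph{Local Search in Combinatorial Optimization}, chapter 8. Wiley, 1997.

\bibitem{Karp}
R. M. Karp.
Probabilistic analysis of partitioning algorithms for the traveling-salesman
problem in the plane.
\emph{Mathematics of Operations Research}, 2(3):209--224, 1977.

\bibitem{KGV}
S. Kirkpatrick, C. D. Gelatt, Jr., and M. P. Vecchi.
Optimization by simulated annealing.
\emph{Science}, 220(4598):671--680, 1983.

\bibitem{LY}
T.-Y. Lee and H.-T. Yau.
Logarithmic Sobolev inequality for some models of random walks.
\emph{Annals of Probability}, 26(4):1855--1873, 1998.

\bibitem{LMRRW}
K. Liu, S. Mohanty, P. Raghavendra, A. Rajaraman, and D. X. Wu.
Locally stationary distributions: A framework for analyzing slow-mixing
Markov chains.
In \emph{FOCS}, pages 203--215, 2024. arXiv:2405.20849.

\bibitem{MvR}
B. Manthey and J. van Rhijn.
Towards a lower bound for the average case runtime of simulated annealing
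on TSP.
arXiv:2208.11444, 2022.

\bibitem{Marton}
K. Marton.
A simple proof of the blowing-up lemma.
\emph{IEEE Transactions on Information Theory}, 32(3):445--446, 1986.

\bibitem{Meer}
K. Meer.
Simulated annealing versus Metropolis for a TSP instance.
\emph{Information Processing Letters}, 104(6):216--219, 2007.

\bibitem{Mitchell}
J. S. B. Mitchell.
Guillotine subdivisions approximate polygonal subdivisions: A simple
polynomial-time approximation scheme for geometric TSP, $k$-MST, and related
problems.
\emph{SIAM Journal on Computing}, 28(4):1298--1309, 1999.

\bibitem{Sasaki}
G. H. Sasaki.
The effect of the density of states on the Metropolis algorithm.
\emph{Information Processing Letters}, 37(3):159--163, 1991.

\bibitem{SH}
G. H. Sasaki and B. Hajek.
The time complexity of maximum matching by simulated annealing.
\emph{Journal of the ACM}, 35(2):387--403, 1988.

\bibitem{SD}
D. Skachkov and Y. Dorn.
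Single-vertex Metropolis on minor-free graphs: A general EPTAS.
arXiv:2611.22023, 2026.

\end{thebibliography}
\end{document}
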